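\documentclass[12pt,reqno,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{problem}{Problem}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\bw}{\mathbf w}
\newcommand{\br}{\mathbf r}
\newcommand{\bs}{\mathbf s}
\newcommand{\Bad}{\mathbf{Bad}}
\newcommand{\dBad}{\widetilde{\mathbf{Bad}}}
\newcommand{\cM}{\mathcal M}
\newcommand{\cX}{\mathcal X}

\begin{document}
\title{Nullity of inhomogeneous bad on arbitrary manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix a weight and a shift. We prove that, on any $C^2$ submanifold of $\R^n$, almost every inhomogeneously badly approximable point is singular on average. In the dual setting almost every such point is singular, and this follows from a pointwise Groshev type theorem. No curvature is assumed. The first statement also holds on sufficiently smooth manifolds of $m\times n$ matrices, for all weights outside finitely many hyperplanes.

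Both badly approximable sets are therefore null on an analytic manifold as soon as its affine span contains one point that is not singular on average. Some such condition is needed: both sets can have full measure on a line lying in no rational hyperplane. This answers a question of Datta and Shao in the negative.
\end{abstract}
\maketitle

\section{Introduction}

This paper asks which manifolds meet the set of inhomogeneously badly approximable points in measure zero. The shift is fixed and arbitrary, and the manifold may be flat.

A \emph{weight} is a vector $\bw$ with positive coordinates of sum $1$. We put $\|y\|_{\bw}=\max_i|y_i|^{1/w_i}$, and write $|\cdot|$ for the supremum norm and $|\cdot|_\Z$ for the distance to $\Z$. For weights $\br\in\R^m$, $\bs\in\R^n$ and a shift $\theta\in\R^m$, let
\[
\Bad_\theta(\br,\bs)=\Big\{X\in M_{m,n}(\R):\ \liminf_{q\in\Z^n,\ |q|\to\infty}\ \|q\|_{\bs}\min_{p\in\Z^m}\|Xq+p-\theta\|_{\br}>0\Big\}.
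\]
A vector $x\in\R^n$ with a weight $\bw$ can be read as a column or as a row. The column gives the simultaneous set $\Bad_\theta(\bw)$, with $\theta\in\R^n$. The row gives the dual set $\dBad_\theta(\bw)$, with $\theta\in\R$.

These sets are large in the sense of Schmidt games. Datta and Shao \cite{DS} proved that $\Bad_\theta(\bw)$ is hyperplane absolute winning; for recent homogeneous results see Wu \cite{Wu} and \cite{DS2}. Less is known about their measure on manifolds. The following was asked in \cite[Problems 1.2 and 5.2]{DS}.

\begin{problem}\label{prob}
Are $\Bad_\theta(\bw)$ and $\dBad_\theta(\bw)$ null on every $C^2$ manifold? If not, which manifolds have this property?
\end{problem}

For $\theta=0$, Beresnevich, Datta, Ghosh and Ward \cite{BDGW} proved nullity on $C^2$ manifolds under a mild condition on the tangent spaces. Their argument uses Minkowski's theorem, which has no inhomogeneous counterpart. The known results for general $\theta$ use nondegeneracy. They are those of \cite{BVVZ} for curves and equal weights, of \cite{DS} for curves and analytic manifolds with any weight, and of \cite{BBV} in the dual setting. Zhao's fibering theorem \cite{Zhao} is a tool for removing analyticity from results of this kind.

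We replace nondegeneracy by a condition on the individual point. The condition is homogeneous, so it does not involve $\theta$.

\subsection{Systems of affine forms}
Let $d=m+n$, let $\cX$ be the space of unimodular lattices in $\R^d$, and put
\[
\Lambda_X=\{(Xq+p,q):p\in\Z^m,\ q\in\Z^n\},\qquad
g_t=\operatorname{diag}(e^{r_1t},\dots,e^{r_mt},e^{-s_1t},\dots,e^{-s_nt}).
\]
Let $\omega(X)\subset\cX$ be the set of limit points of $g_t\Lambda_X$ as $t\to+\infty$. The matrix $X$ is \emph{singular} if $\omega(X)$ is empty. It is \emph{singular on average} \cite{KKLM} if, for each compact $K\subset\cX$, the proportion of $t\in[0,T]$ with $g_t\Lambda_X\in K$ tends to $0$. The column and the row of a vector give dual trajectories, up to signs and the order of the coordinates. So for vectors these notions do not depend on the reading.

Call the pair $(\br,\bs)$ \emph{regular} if
\begin{itemize}
\item[(R1)] $r_i+s_j=r_k+s_l$ implies $i=k$ or $j=l$;
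\item[(R2)] $\sum_{i\in I}r_i\ne\sum_{j\in J}s_j$, unless $I,J$ are both empty or both full.
\end{itemize}
If $m=1$ or $n=1$, every pair is regular. In general the irregular pairs lie in finitely many hyperplanes. Put
\[
\kappa=\Big\lceil \max_{i,j}(r_i+s_j)\big/\min_{i,j}(r_i+s_j)\Big\rceil .
\]
For vectors $\kappa\le2$, and for equal weights $\kappa=1$. All manifolds below have positive dimension and carry their natural measure class.

\begin{theorem}\label{thm:main}
Let $\cM\subset M_{m,n}(\R)$ be a $C^\kappa$ manifold and let $\theta\in\R^m$. For almost every $X\in\cM$ the following holds. Suppose that either
\begin{itemize}
\item[(a)] $\omega(X)=\cX$, or
\item[(b)] $(\br,\bs)$ is regular and $X$ is not singular on average.
\end{itemize}
Then
\begin{equation}\label{dense}
\bigcup_{t\ge T}g_t\big(\Lambda_X-(\theta,0)\big)\quad\text{is dense in $\R^d$ for every $T$.}
\end{equation}
In particular $X\notin\Bad_\theta(\br,\bs)$.
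\end{theorem}

Thus, on any $C^2$ submanifold of $\R^n$ and for any $\bw$ and $\theta$, almost every point of $\Bad_\theta(\bw)$ is singular on average. Points of $\Bad_0(\br,\bs)$ have bounded trajectories. So for regular weights $\Bad_0(\br,\bs)$ is null on every $C^\kappa$ manifold, which recovers the homogeneous result quoted above and extends it to matrices. Part (a) holds for all weights. It turns any theorem on the density of almost all trajectories starting from a manifold into inhomogeneous nullity for every shift.

\begin{remark}
Regularity cannot be omitted from (b). If $|z|^2=3$ and $p,q\in\Z[i]$ with $q\ne0$, then
\[
|qz+p|\,(|p|+\sqrt3|q|)\ge\big||p|^2-3|q|^2\big|\ge1 .
\]
So this circle, viewed in $M_{2,2}(\R)$, lies in $\Bad_0$ for equal weights. Such circles are well known; see \cite{Hines}.
\end{remark}

The proof rests on one observation. At a density point of $\Bad_\theta\cap\cM$, the translated lattices avoid a fixed open set, and in the limit they still avoid it after any shear along the tangent. This is a topological form of the unipotent invariance used by Shah \cite{Shah}, and a relative of the constant invariance in \cite{BDGW,DS}. For regular weights it forces the dual of each limit lattice to meet a fixed hyperplane nontrivially. Poincar\'e recurrence then rules out invariant measures on $\omega(X)$. The use of exterior powers without zero weights follows Shapira \cite{Shapira} and Moshchevitin, Rao and Shapira \cite{MRS}, who fix $X$ and let $\theta$ be random.

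\subsection{The dual problem}
For a single linear form we prove more. Given $x\in\R^n$ and $t\in\N$, let $q_t(x)$ be the least positive integer $q$ with $|qx_i|_\Z\le e^{-w_it}$ for all $i$.

\begin{theorem}\label{thm:dual}
Let $\cM\subset\R^n$ be a $C^2$ manifold, $\bw$ a weight and $\theta\in\R$. Let $\psi:[1,\infty)\to(0,\infty)$ be nonincreasing, with $\psi(H)\le1/H$ and $\inf_H\psi(2H)/\psi(H)>0$. For almost every $x\in\cM$ such that
\begin{equation}\label{series}
\sum_{t\ge1}q_t(x)\,\psi(e^t)=\infty,
\end{equation}
the inequality $|q\cdot x-\theta|_\Z<\psi(\|q\|_\bw)$ has infinitely many solutions $q\in\Z^n$.

In particular, almost every point of $\cM\cap\dBad_\theta(\bw)$ satisfies $\sum_t q_t(x)e^{-t}<\infty$, and hence is singular.
\end{theorem}

If $x$ is badly approximable, then $q_t(x)\asymp e^t$ and \eqref{series} is the usual Groshev condition. Series depending on the point are familiar when $x$ is fixed and $\theta$ is random \cite{FK,KN}. Here $\theta$ is fixed, and the motion along $\cM$ supplies the randomness.

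The two theorems give conditions that can be checked at a single point. Say that $\cM$ is \emph{nondegenerate in} an affine subspace $A\supset\cM$ if almost every point has a local $C^l$ parametrization whose derivatives of orders $1,\dots,l$ at that point span the direction of $A$. A connected analytic manifold is nondegenerate in its affine span.

\begin{corollary}\label{cor}
Let $\cM\subset\R^n$ be a $C^2$ manifold that is nondegenerate in $A$, and let $\bw$ be a weight.
\begin{itemize}
\item[(i)] If some point of $A$ is not singular on average, then $\Bad_\theta(\bw)$ is null on $\cM$ for every $\theta\in\R^n$.
\item[(ii)] If some point of $A$ is not singular, then $\dBad_\theta(\bw)$ is null on $\cM$ for every $\theta\in\R$.
\end{itemize}
Similarly, let $(\br,\bs)$ be regular and let $\cM\subset M_{m,n}(\R)$ be a connected analytic manifold. If some point of $\cM$ is not singular on average, then $\Bad_\theta(\br,\bs)$ is null on $\cM$ for every $\theta$.
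\end{corollary}

The case $A=\R^n$ contains the nullity results of \cite{DS}.

\subsection{Manifolds on which bad is not null}
A rational subspace such as $\{x_n=0\}$ lies in $\Bad_\theta(\bw)$ when $\theta_n=1/2$. Excluding rational hyperplanes does not restore a positive answer to Problem \ref{prob}.

\begin{theorem}\label{thm:ex}
Let $\bw=(1/3,1/3,1/3)$. There are lines $\mathcal L_1,\mathcal L_2\subset\R^3$, contained in no rational affine hyperplane, with the following properties.
\begin{itemize}
\item[(i)] Every point of $\mathcal L_1$ lies in $\Bad_\theta(\bw)$ for $\theta=(0,1/3,1/2)$, and almost every point of $\mathcal L_1$ is nonsingular.
\item[(ii)] For almost every shift, $\Bad_\theta(\bw)$ has full measure in $\mathcal L_2$. The same is true of $\dBad_\theta(\bw)$.
\end{itemize}
\end{theorem}

By (i), the words ``on average'' cannot be deleted from Theorem \ref{thm:main}. The two problems also have different answers: on $\mathcal L_1$ the dual set is null for every shift, by Theorem \ref{thm:dual}.

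These results stop short of a necessary and sufficient condition in Problem \ref{prob}. The cases left open concern manifolds with a positive measure set of points whose trajectories escape to infinity slowly, or only on average; see \S\ref{future}.

\section{Preliminaries}

Write $\Lambda^*$ for the dual of a lattice $\Lambda$, and $\lambda_1(\Lambda)$ for the length of its shortest nonzero vector. Then
\begin{equation}\label{duallattice}
(g_t\Lambda_X)^*=g_{-t}\{(k,\,l-X^{T}k):k\in\Z^m,\ l\in\Z^n\}.
\end{equation}

Theorems \ref{thm:main} and \ref{thm:dual} assert that certain Borel subsets of $\cM$ are null. Parametrize $\cM$ locally by an immersion and restrict it to lines parallel to the first coordinate axis. By Fubini's theorem, it is enough to treat a curve $f:I\to M_{m,n}(\R)$ on an open interval $I$, with $f'$ nowhere zero.

\subsection{Preliminaries for Theorem \ref{thm:main}}
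A \emph{grid} is a translate of a lattice in $\cX$. The space of grids is $\mathrm{ASL}_d(\R)/\mathrm{ASL}_d(\Z)$, and its projection to $\cX$ is proper. The grids that meet a given open subset of $\R^d$ form an open set.

For $Y\in M_{m,n}(\R)$, define $u(Y)(a,b)=(a+Yb,b)$ on $\R^m\times\R^n$. Then $\Lambda_{X+Y}=u(Y)\Lambda_X$, the map $u(Y)$ fixes $(\theta,0)$, and
\begin{equation}\label{conj}
g_tu(Y)g_{-t}=u\big((e^{(r_i+s_j)t}Y_{ij})_{i,j}\big).
\end{equation}

We use Ratner's theorem \cite{Ratner} in this form. If $U$ is a one-parameter unipotent subgroup of $\mathrm{ASL}_d(\R)$ and $G$ is a grid, then $\overline{UG}=LG$ for a closed connected subgroup $L$.

\subsection{Preliminaries for Theorem \ref{thm:dual}}
We need the classical transference inequality \cite[Chapter XI]{Cassels}.

\begin{lemma}\label{transfer}
There is $C=C(d)>0$ with the following property. Let $\mathcal B\subset\R^d$ be a symmetric convex body whose polar body has no nonzero point of $\Lambda^*$ in its interior. Then every translate of $C\mathcal B$ meets $\Lambda$.
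\end{lemma}

\subsection{Preliminaries for Corollary \ref{cor}}
A function $\varphi$ is \emph{$(C,\alpha)$-good} on an open set if
\[
\big|\{\xi\in B:|\varphi(\xi)|<\varepsilon\sup\nolimits_B|\varphi|\}\big|\le C\varepsilon^\alpha|B|
\]
for all balls $B$ in that set and all $\varepsilon>0$. Near a point where a map is nondegenerate, all affine combinations of its coordinates are $(C,\alpha)$-good with common constants \cite[Proposition 3.4]{KM}.

\begin{lemma}[{\cite[Theorem 5.2]{KM}}]\label{QND}
Let $B$ be a ball in a Euclidean space, let $h:3^dB\to\mathrm{GL}_d(\R)$ be continuous, and let $0<c\le1/d$. Suppose that, for each nonzero decomposable $\mathbf v\in\bigwedge^k\Z^d$ with $1\le k\le d$, the function $|h(\xi)\mathbf v|$ is $(C,\alpha)$-good on $3^dB$ and has supremum at least $c$ on $B$. Then, for $0<\varepsilon\le c$,
\[
|\{\xi\in B:\lambda_1(h(\xi)\Z^d)<\varepsilon\}|\le C'(\varepsilon/c)^\alpha|B|,
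\]
where $C'$ depends only on $C$ and the dimensions.
\end{lemma}

\section{Dense values on arbitrary manifolds: Theorem \ref{thm:main}}

\subsection{The tangent shear}
Let $f$ be a $C^\kappa$ curve as above. For $\xi\in I$ put
\[
\rho(\xi)=\max\{r_i+s_j:f_{ij}'(\xi)\ne0\}.
\]
Let $Y(\xi)\neq0$ be the matrix whose $(i,j)$ entry is $f_{ij}'(\xi)$ if $r_i+s_j=\rho(\xi)$, and $0$ otherwise.

\begin{lemma}\label{blowup}
For all but countably many $\xi\in I$ and all $i,j$,
\[
e^{(r_i+s_j)t}\big(f_{ij}(\xi+\sigma e^{-\rho(\xi)t})-f_{ij}(\xi)\big)\longrightarrow\sigma Y_{ij}(\xi)\qquad(t\to\infty),
\]
uniformly for bounded $\sigma$.
\end{lemma}

\begin{proof}
If $r_i+s_j\le\rho(\xi)$, this follows from differentiability. Otherwise $f'_{ij}(\xi)=0$. For $1\le k<\kappa$, a zero of $f_{ij}^{(k)}$ at which $f_{ij}^{(k+1)}\neq0$ is isolated, so there are only countably many such zeros. Outside a countable set, then, the derivatives of $f_{ij}$ of orders $1,\dots,\kappa$ all vanish at $\xi$. Hence $f_{ij}(\xi+h)-f_{ij}(\xi)=o(|h|^\kappa)$. This suffices, because $\kappa\rho(\xi)\ge r_i+s_j$.
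\end{proof}

\begin{proposition}\label{avoid}
For almost every $\xi\in I$ such that $X=f(\xi)$ fails \eqref{dense}, there is an open ball $O\subset\R^d$ with the following property. Every $\Lambda\in\omega(X)$ has a translate $G$ such that
\begin{equation}\label{eq:avoid}
u(\sigma Y(\xi))G\cap O=\emptyset\qquad\text{for all }\sigma\in\R .
\end{equation}
\end{proposition}

\begin{proof}
Put $G_t(\xi)=g_t(\Lambda_{f(\xi)}-(\theta,0))$. The parameters that fail \eqref{dense} form the countable union of the relatively closed sets
\[
F=\{\xi\in I:G_t(\xi)\cap O=\emptyset\text{ for all }t\ge T\},
\]
where $T\in\N$ and $O$ is an open ball with rational centre and radius. So we may assume that $\xi$ is a density point of one such $F$ and that Lemma \ref{blowup} holds at $\xi$.

Let $g_{t_k}\Lambda_X\to\Lambda$ with $t_k\to\infty$. By properness we may pass to a subsequence along which $G_{t_k}(\xi)$ converges to a translate $G$ of $\Lambda$.

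Fix $\sigma\in\R$. Since $\xi$ is a density point, there are $\sigma_k\to\sigma$ with
\[
\xi_k=\xi+\sigma_ke^{-\rho(\xi)t_k}\in F .
\]
By \eqref{conj} and Lemma \ref{blowup}, $G_{t_k}(\xi_k)=u(Y_k)G_{t_k}(\xi)$ with $Y_k\to\sigma Y(\xi)$. Thus $G_{t_k}(\xi_k)\to u(\sigma Y(\xi))G$. For large $k$ these grids miss $O$, and therefore so does their limit.
\end{proof}

Fix $\xi$ and $O$ as in Proposition \ref{avoid}, and write $X=f(\xi)$, $Y=Y(\xi)$ and $U=\{u(\sigma Y):\sigma\in\R\}$. We must show that neither (a) nor (b) holds for $X$.

\subsection{Excluding (a)}
Suppose that $\omega(X)=\cX$. By Moore's theorem $U$ acts ergodically on $\cX$, so some $\Lambda\in\omega(X)$ has a dense $U$-orbit. Let $G$ be the translate given by Proposition \ref{avoid}, and write $\overline{UG}=LG$ by Ratner's theorem. By \eqref{eq:avoid}, no grid in $LG$ meets $O$.

Let $\bar L$ be the image of $L$ in $\mathrm{SL}_d(\R)$. By properness, $\bar L\Lambda$ is closed in $\cX$. It is also dense, so it equals $\cX$. Hence $\bar L$ has countable index, and so $\bar L=\mathrm{SL}_d(\R)$.

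By the Levi--Malcev theorem, $L$ contains a conjugate of $\mathrm{SL}_d(\R)$ in $\mathrm{ASL}_d(\R)$. Such a conjugate is the stabilizer of a point $c\in\R^d$, and it is transitive on $\R^d\setminus\{c\}$. It therefore carries some point of $G$ into $O$. This is a contradiction.

\subsection{Excluding (b)}
Suppose that $(\br,\bs)$ is regular. By (R1), any two nonzero entries of $Y$ share a row or a column. Hence they all lie in one row or all lie in one column. In both cases the image of $Y$ is a line $\R v\subset\R^m$, and the nonzero coordinates of $v$ have the same weight. So $(v,0)$ is an eigenvector of every $g_t$, and the hyperplane $H=(v,0)^\perp\subset\R^d$ is $g_t$-invariant.

\begin{lemma}\label{hyper}
Every $\Lambda\in\omega(X)$ satisfies $\Lambda^*\cap H\ne\{0\}$.
\end{lemma}

\begin{proof}
Suppose not. By Kronecker's theorem, $\Lambda+\R(v,0)$ is dense in $\R^d$. Let $G$ be as in \eqref{eq:avoid}. Then $G+\R(v,0)$ meets the nonempty open set $\{(a,b)\in O:Yb\ne0\}$. So there are $(a,b)\in G$ and $\tau\in\R$ with $(a+\tau v,b)\in O$ and $Yb\neq0$. Since $Yb$ spans $\R v$, we have $\tau v=\sigma Yb$ for some $\sigma$. This contradicts \eqref{eq:avoid}.
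\end{proof}

\begin{lemma}\label{nomeasure}
The set $\omega(X)$ carries no $g_t$-invariant probability measure.
\end{lemma}

\begin{proof}
For $\Lambda\in\omega(X)$, let $\Delta(\Lambda)\in(0,\infty)$ be the covolume of $\Lambda^*\cap H$ in its own span. This is a Borel function. By Lemma \ref{hyper}, the rank $k$ of $\Lambda^*\cap H$ satisfies $1\le k\le d-1$. Let $\mathbf v\in\bigwedge^k\R^d$ be the exterior product of a basis. Since $H$ is invariant,
\[
\Delta(g_t\Lambda)=\|g_{-t}\mathbf v\|_2 .
\]

The eigenvalues of $g_t$ on $\bigwedge^k\R^d$ are $\exp\big(t\sum_Ir_i-t\sum_Js_j\big)$ with $|I|+|J|=k$. By (R2) none of the exponents vanishes for $t\neq0$. So $\Delta(g_t\Lambda)$ tends to $0$ or to $\infty$ as $t\to+\infty$, for every $\Lambda\in\omega(X)$.

An invariant probability measure would give positive mass to some set $\{N^{-1}\le\Delta\le N\}$. No point returns to that set at arbitrarily large times, contrary to Poincar\'e recurrence.
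\end{proof}

If $X$ were not singular on average, the measures $\frac1T\int_0^T\delta_{g_t\Lambda_X}\,dt$ would have a nonzero weak-$*$ limit point as $T\to\infty$. That measure would be finite, invariant and supported on $\omega(X)$. Lemma \ref{nomeasure} rules this out, so (b) fails.

\subsection{Finishing the proof of Theorem \ref{thm:main}}
It remains to check that \eqref{dense} implies $X\notin\Bad_\theta(\br,\bs)$. Fix $b\neq0$ in $\R^n$. By \eqref{dense} there are $t_k\to\infty$ and integer vectors $p_k,q_k$ with
\[
(a_k,b_k)=g_{t_k}(Xq_k+p_k-\theta,\,q_k)\to(0,b).
\]
Then $|q_k|\to\infty$, and
\[
\|q_k\|_\bs\,\|Xq_k+p_k-\theta\|_\br=\|b_k\|_\bs\,\|a_k\|_\br\to0 .\tag*{\qed}
\]

\section{The dual problem: Theorem \ref{thm:dual}}

\subsection{A packing lemma}
The following lemma takes the place of a quasi-independence estimate. It is in the spirit of Marcinkiewicz's integral.

\begin{lemma}\label{pack}
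Let $F\subset\R$ be compact and nonempty, and let $h_t>0$ satisfy $h_{t+1}\le\lambda h_t$ for some $\lambda<1$. For $\xi\in F$, let $J_t(\xi)$ be the component of $\{z:\operatorname{dist}(z,F)<h_t\}$ that contains $\xi$. Then
\[
\sum_{t\ge1}\frac{h_t}{|J_t(\xi)|}<\infty\qquad\text{for almost every }\xi\in F .
\]
\end{lemma}

\begin{proof}
Integrate the $t$-th term over $F$. Each component contributes at most $h_t$. The number of components is one more than the number of bounded complementary intervals $D$ of $F$ with $|D|\ge2h_t$. Therefore
\[
\int_F\sum_t\frac{h_t}{|J_t(\xi)|}\,d\xi
\le\sum_th_t+\sum_D\ \sum_{t:\,2h_t\le|D|}h_t
\le\frac{h_1+\sum_D|D|}{1-\lambda}<\infty.\qedhere
\]
\end{proof}

\subsection{Solutions on both sides of a point}
Now $m=1$, $\bs=\bw$, and $f:I\to\R^n$ is a $C^2$ curve. Put $\nu(\xi)=\max\{w_i:f'_i(\xi)\ne0\}$. Let $v(\xi)\neq 0$ have coordinates $f_i'(\xi)$ where $w_i=\nu(\xi)$, and $0$ elsewhere.

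Let $F\subset I$ be a nonempty compact set on which $\nu$ is constant and $|v|$ is bounded away from $0$. Assume also that, for some $H_0$,
\begin{equation}\label{nosol}
|q\cdot f(\xi)-\theta|_\Z\ge\psi(\|q\|_\bw)\qquad\text{for all }\xi\in F\text{ and }\|q\|_\bw\ge H_0 .
\end{equation}
Up to a null set, the parameters with only finitely many solutions form a countable union of such sets. So it is enough to prove that the series \eqref{series} converges at $f(\xi)$ for almost every $\xi\in F$.

\begin{lemma}\label{twosided}
There are $c,t_0>0$ with the following property. Put $h_t=c\,\psi(e^t)e^{-\nu t}$. If $\xi\in F$, $t\ge t_0$ and $q_t(f(\xi))\ge t^{-2}e^t$, then
\[
|J_t(\xi)|\le\frac{6C\,e^{-\nu t}}{q_t(f(\xi))},
\]
where $C$ is the constant of Lemma \ref{transfer}.
\end{lemma}

\begin{proof}
The constants $K_1,K_2,K_3$ and the error terms below are uniform in $\xi\in F$. Write $x=f(\xi)$, $v=v(\xi)$ and $L=e^t/q_t(x)\le t^2$.

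Let $\mathcal B=[-L,L]\times[-1,1]^n$. By \eqref{duallattice}, a point of $(g_t\Lambda_x)^*$ in the interior of the polar body of $\mathcal B$ comes from $(k,l)\in\Z\times\Z^n$ with
\[
|k|<q_t(x),\qquad|l_i-kx_i|<e^{-w_it}\quad(1\le i\le n).
\]
The minimality of $q_t(x)$ gives $k=0$, and then $l=0$. By Lemma \ref{transfer}, every translate of $C\mathcal B$ meets $g_t(\Lambda_x-(\theta,0))$.

Choose $b^0\in\R^n$, bounded uniformly in $\xi$, with $b^0\cdot v\ge2+C\sum_i|v_i|$. Use the two translates centred at $(\pm2CL,b^0)$. For each sign we obtain $(p,q)\in\Z\times\Z^n$ such that the function $\ell(z)=p+q\cdot f(z)-\theta$ and the vector $b=(e^{-w_it}q_i)_i$ satisfy
\begin{equation}\label{form}
CLe^{-t}\le\pm\ell(\xi)\le3CLe^{-t},\qquad b\cdot v\ge2,\qquad|b|\le K_1 .
\end{equation}
In particular $H_0\le\|q\|_\bw\le K_2e^t$ when $t$ is large.

Consider the window $W=\{z:|z-\xi|\le t^3e^{-(1+\nu)t}\}$. On $W$ we have
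\[
e^{(w_i-\nu)t}f_i'(z)=v_i+o(1)\qquad(t\to\infty).
\]
This is clear if $w_i\le\nu$. If $w_i>\nu$, then $f'_i(\xi)=0$, so $f_i'(z)=O(|z-\xi|)$ and the left side is $O(t^3e^{-2\nu t})$. It follows that $\ell'=e^{\nu t}(b\cdot v+o(1))$ on $W$. Thus, for large $t$,
\[
e^{\nu t}\le\ell'\le K_3e^{\nu t}\qquad\text{on }W .
\]

By \eqref{form}, $\ell$ has a zero $z_\pm$ within $3CLe^{-(1+\nu)t}$ of $\xi$, and $z_+<\xi<z_-$. The interval $|z-z_\pm|<h_t$ lies in $W$ for large $t$. On this interval
\[
|\ell(z)|<cK_3\psi(e^t)\le\psi(K_2e^t)\le\psi(\|q\|_\bw),
\]
provided that $c$ is small enough; here we use $\inf_H\psi(2H)/\psi(H)>0$. By \eqref{nosol} the interval misses $F$. So $\operatorname{dist}(z_\pm,F)\ge h_t$, and $J_t(\xi)\subset(z_+,z_-)$. The last interval has length at most $6CLe^{-(1+\nu)t}$, as claimed.
\end{proof}

\subsection{Finishing the proof of Theorem \ref{thm:dual}}
Since $\psi$ is nonincreasing, $h_{t+1}\le e^{-\nu}h_t$. Let $\xi\in F$ and $t\geq t_0$. If $q_t(f(\xi))<t^{-2}e^t$, the $t$-th term of \eqref{series} is at most $t^{-2}$. Otherwise Lemma \ref{twosided} bounds it by $6Cc^{-1}h_t/|J_t(\xi)|$. By Lemma \ref{pack}, the series converges for almost every $\xi\in F$. This proves the first assertion.

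Apply it with $\psi(H)=1/(NH)$ for each $N\in\N$. We find that $\sum_t q_t(x)e^{-t}<\infty$ at almost every point of $\cM\cap\dBad_\theta(\bw)$.

Finally, suppose that $q_t(x)e^{-t}\to0$, and fix $T>0$. By \eqref{duallattice}, for all large $t\in\N$ the lattice $(g_{t-T}\Lambda_x)^*$ has a nonzero vector of length at most $e^{-T\min_iw_i}$. Since $T$ is arbitrary, $x$ is singular. \qed

\section{Proof of Corollary \ref{cor}}

Let $X_0$ be the given point. By Theorems \ref{thm:main} and \ref{thm:dual}, it suffices to show that the property assumed of $X_0$ holds almost everywhere on $\cM$. The argument is that of Kleinbock \cite{Kl}.

The coordinates of $g_tu(X)\mathbf v$, for $\mathbf v\in\bigwedge\Z^d$, are linear combinations of $1$ and the minors of $X$. For vectors they are affine functions of $X$. Let $\mathcal F$ be the finite dimensional space of these functions, restricted to $A$ in (i) and (ii), and to $\cM$ in the analytic case.

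Near almost every point of $\cM$ we can choose a parametrization $f$ and a ball $B$ with two properties. First, the functions $\varphi\circ f$, $\varphi\in\mathcal F$, are $(C,\alpha)$-good on $3^dB$ with common constants. Second, $\sup_B|\varphi\circ f|$ is a norm on $\mathcal F$. Both follow from nondegeneracy, or from analyticity and connectedness. Evaluation at $X_0$ is a linear functional on $\mathcal F$. Hence
\[
\sup_{\xi\in B}|g_tu(f(\xi))\mathbf v|\gg|g_tu(X_0)\mathbf v|,
\]
uniformly in $t$ and $\mathbf v$.

For $\delta>0$ let $S=\{t\ge0:\lambda_1(g_t\Lambda_{X_0})\ge\delta\}$. For $t\in S$ and nonzero decomposable $\mathbf v$, Minkowski's theorem bounds the right side from below in terms of $\delta$. Lemma \ref{QND} gives, for all small $\varepsilon$,
\begin{equation}\label{eq:qnd}
|\{\xi\in B:\lambda_1(g_t\Lambda_{f(\xi)})<\varepsilon\}|\ll_{\delta,B}\varepsilon^\alpha\qquad(t\in S).
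\end{equation}

If $X_0$ is not singular, then $S$ is unbounded for some $\delta$. By Fatou's lemma and \eqref{eq:qnd}, the $\xi\in B$ with $f(\xi)$ singular have measure $O(\varepsilon^\alpha)$. Since $\varepsilon$ is arbitrary, they form a null set.

If $X_0$ is not singular on average, there are $\delta,\eta>0$ and $T_k\to\infty$ with $|S\cap[0,T_k]|\ge\eta T_k$. When $f(\xi)$ is singular on average, the proportion of $t\in S\cap[0,T_k]$ with $\lambda_1(g_t\Lambda_{f(\xi)})<\varepsilon$ tends to $1$. Average \eqref{eq:qnd} over $S\cap[0,T_k]$ and apply Fatou's lemma again. These $\xi$ also form a null set. \qed

\section{Lines on which bad is not null: Theorem \ref{thm:ex}}

We begin with a classical argument of Khintchine.

\begin{lemma}\label{conv}
If $\sum_{t\in\N}\lambda_1\big((g_t\Lambda_X)^*\big)<\infty$, then $X\in\Bad_\theta(\br,\bs)$ for almost every $\theta$.
\end{lemma}

\begin{proof}
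Let $z_t$ be a shortest nonzero vector of $(g_t\Lambda_X)^*$, and let $(k_t,l_t)$ be the corresponding integer vector in \eqref{duallattice}. Once $|z_t|<1$, we have $k_t\ne0$.

If $X\notin\Bad_\theta(\br,\bs)$, then for infinitely many $t\in\N$ the grid $g_t(\Lambda_X-(\theta,0))$ has a point of norm at most $1$. Pairing this point with $z_t$ gives $|k_t\cdot\theta|_\Z\le d|z_t|$. The set of $\theta\in[0,1]^m$ satisfying this inequality has measure at most $2d|z_t|$. The Borel--Cantelli lemma finishes the proof.
\end{proof}

\subsection{The construction}
Let $8\le A_1<A_2<\cdots$, where $A_k$ is a power of $2$ for odd $k$ and a power of $3$ for even $k$. Assume that $A_{k+2}\ge A_kA_{k+1}^3$. Put
\[
\beta_1=\sum_{k\text{ odd}}A_k^{-1},\qquad\beta_2=\sum_{k\text{ even}}A_k^{-1},\qquad\mathcal L=\R\times\{(\beta_1,\beta_2)\}.
\]
Let $\beta^{(k)}$ be the number whose series contains $A_k^{-1}$. Then
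\[
\beta^{(k)}=a_k/A_k+\eta_k,\qquad\gcd(a_k,A_k)=1,\qquad A_{k+2}^{-1}\le\eta_k\le2A_{k+2}^{-1}.
\]

We claim that, for integers $(z,z')\ne(0,0)$ with $|z|,|z'|\le A_{k+1}/2$,
\begin{equation}\label{lower}
|z\beta^{(k)}+z'\beta^{(k+1)}|_\Z\ge A_k/A_{k+2}.
\end{equation}
If $za_k/A_k+z'a_{k+1}/A_{k+1}$ is not an integer, the left side is at least
\[
\frac1{A_kA_{k+1}}-\frac{2A_{k+1}}{A_{k+2}}\ge\frac1{2A_kA_{k+1}}\ge\frac{A_k}{A_{k+2}} .
\]
If it is an integer, coprimality gives $A_k\mid z$ and $A_{k+1}\mid z'$. Then $z'=0$, and the left side equals $|z|\eta_k\ge A_k/A_{k+2}$. This proves \eqref{lower}.

In particular $1,\beta_1,\beta_2$ are linearly independent over $\Q$. So $\mathcal L$ lies in no rational affine hyperplane.

\subsection{Proof of (i)}
Choose the sequence so that also $A_{k+2}<3A_kA_{k+1}^3$, and call the resulting line $\mathcal L_1$. Let $\theta^{(k)}=1/3$ for odd $k$ and $\theta^{(k)}=1/2$ for even $k$. Then $|A_k\theta^{(k)}|_\Z\ge1/3$.

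Given a large integer $|q|$, choose $k$ with $A_k^3<12|q|\le A_{k+1}^3$. Then
\[
|qA_k\beta^{(k)}|_\Z\le2|q|A_{k+1}^{-3}\le1/6,
\]
and so $A_k|q\beta^{(k)}-\theta^{(k)}|_\Z\ge1/6$. Hence
\[
|q|\,|q\beta^{(k)}-\theta^{(k)}|_\Z^3\ge\frac1{12\cdot6^3}.
\]
Thus $\mathcal L_1\subset\Bad_\theta(\bw)$ for $\theta=(0,1/3,1/2)$.

Next read $x=(\xi,\beta_1,\beta_2)$ as a row, with $\xi\in[0,1]$. Put $H=A_{k+1}/2$ and $e^t=H^3$, and let $0<\delta<1/24$. A nonzero vector of $g_t\Lambda_x$ of length less than $\delta$ gives $q\in\Z^3\setminus\{0\}$ with
\[
|q|\le H,\qquad|q\cdot x|_\Z<\delta H^{-3}.
\]
The right side of \eqref{lower} exceeds $1/(24H^3)$, so $q_1\ne0$. Each such $q$ accounts for a set of $\xi$ of measure $2\delta H^{-3}$, and there are at most $27H^3$ of them.

Letting $k\to\infty$, we see that the $\xi\in[0,1]$ with $x$ singular have measure at most $54\delta$. They therefore form a null set. Since $\Lambda_x$ is $1$-periodic in $\xi$, this proves (i).

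\subsection{Proof of (ii)}
Now choose the sequence with $A_{k+2}\ge A_{k+1}^6$, and call the line $\mathcal L_2$. Let $x\in\mathcal L_2$, read as a row. For large $t$, write $e^t=H^3$ and choose $k$ with $A_k^{3/2}\le H<A_{k+1}^{3/2}$. Since $|A_k\beta^{(k)}|_\Z\le2A_{k+1}^{-5}$,
\[
\lambda_1(g_t\Lambda_x)\le\max\{A_k/H,\ 2H^3A_{k+1}^{-5}\}\le2H^{-1/3}=2e^{-t/9}.
\]
Apply Minkowski's theorem in the hyperplane orthogonal to this short vector. It shows that $\lambda_1((g_t\Lambda_x)^*)\ll e^{-t/27}$.

So Lemma \ref{conv} applies to every $x\in\mathcal L_2$, both as a row and as a column. Fubini's theorem gives (ii). \qed

\section{Future direction}\label{future}

In the dual setting, Theorem \ref{thm:dual} gives nullity for every shift when $\sum_tq_t(x)e^{-t}$ diverges almost everywhere. Lemma \ref{conv} gives full measure for almost every shift when a larger series converges almost everywhere. We have not closed the gap between the two.

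\begin{problem}
Suppose that $\dBad_\theta(\bw)$ is null on a $C^2$ manifold for almost every $\theta$. Is it null there for every $\theta$?
\end{problem}

For matrices, Theorem \ref{thm:main}(b) does not cover equal weights when $m,n\geq2$, because (R1) fails. Condition (R2) holds for equal weights exactly when $m$ and $n$ are coprime.

\begin{problem}
Does Theorem \ref{thm:main}(b) hold for equal weights whenever $\gcd(m,n)=1$?
\end{problem}

\end{document}
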